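\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial K}

\title{A short proof of the Weierstrass-type theorem\\ for homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every continuous function on the boundary of a $0$-symmetric convex body in
$\R^d$ is a uniform limit of sums of two homogeneous polynomials. Benko and
Kro\'o proved this for $d=2$ and for $C^{1+\eps}$ boundaries, and Colbrook has
recently proved it in general. We give a short proof of the general statement.
On a ball of radius $O(1/n)$, and up to an error $\eps/n$, the body is described
by a number of inequalities that does not depend on $n$. This reduces the
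problem to a cube of fixed dimension, where it follows from the uniqueness of
the Laplace transform.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{AMS classification: Primary 41A10, 41A63, Secondary 52A20.}
\footnotetext{Key words and phrases: homogeneous polynomials, uniform
approximation, convex body, Jackson kernel.}}

\section{Introduction}

The theorem of Weierstrass allows us to approximate any continuous function on a
compact subset of $\R^d$ by polynomials. It is natural to ask what survives when
all monomials of the approximant must have the same degree. A homogeneous
polynomial is determined on a line through the origin by a single value, so the
sets to consider are surfaces surrounding the origin. It is also either even or
odd, so a general function requires two such polynomials. In 2004 Kro\'o
suggested that on convex surfaces there are no further obstacles (see
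\cite{BK}).

\begin{conjecture}\label{conj}
If $K=-K$ is a convex body in $\R^d$, then the sums of two homogeneous
polynomials are dense in $C(\bd)$.
\end{conjecture}

Kro\'o and Szabados \cite{KS1} treated crosspolytopes and polygons. Benko and
Kro\'o \cite{BK} settled the case $d=2$ by weighted potential theory, and the
case of $C^{1+\eps}$ boundaries by a partition of unity. Independently, Varj\'u
\cite{V} settled the planar case, as well as polytopes and $C^2$ boundaries of
positive curvature. Kro\'o and Szabados \cite{KS2} then covered all bodies with
a unique supporting hyperplane at each boundary point, and Totik \cite{T} found
an elementary proof for these bodies and for $d=2$. The survey \cite{Kr}
describes this period. The full conjecture was proved by Colbrook \cite{C} in
October 2026. He approximates Gaussians, with respect to convex weights, by
bandlimited functions, selects a finite family of approximants by compactness,
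truncates and homogenizes their Taylor series, and sums the results with a
quadrature formula.

In this paper we give a shorter proof of the full conjecture, with one argument
for all dimensions and for both smooth and singular boundary points. Replacing
$K$ by a polytope does not work directly: polynomials of degree $n$ require
accuracy $\eps/n$, so the number of faces grows with $n$. On a ball of radius
$R/n$, however, this accuracy is reached with $r$ inequalities, where $r$ depends
only on $d$, $R$ and $\eps$. We treat their left-hand sides as \emph{independent
variables}. Every local problem then becomes the same problem, that of
approximating $1$ on the boundary of the $r$-dimensional cube. The local
solutions are joined by the Jackson kernel of the Euclidean sphere. To make this
possible we use, in place of supporting linear functions, supporting polynomials
divisible by $|x|^2$.

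Several ingredients come from earlier work. Summing localized polynomials built
from supporting hyperplanes is the scheme of \cite{BK,T,C}; in \cite{C} the
pieces also have size of order $1/n$ and are normalized by rotation invariance.
The statement for the cube (Lemma~\ref{cube}) is a case of Varj\'u's theorem on
polytopes, and the idea of handling an intersection of bodies by composing
homogeneous polynomials should also be credited to \cite{V}. We prove
Lemma~\ref{cube} directly, by the classical duality argument for M\"untz-type
theorems; an argument of this kind also appears in \cite[Lemma 2.1]{C}. The
kernel in Lemma~\ref{unity} is classical. Our contribution is the local reduction
to a single cube, together with the supporting polynomials of Lemma~\ref{peak}.
None of the results on Conjecture~\ref{conj} quoted above is used in the proof.

\section{Main Results}

Throughout, $d\ge2$ and $K\subset\R^d$ is a compact convex set with nonempty
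interior such that $K=-K$. We write $|x|$ for the Euclidean norm, $S^{d-1}$ for
the Euclidean unit sphere, and $\|f\|$ for the uniform norm on $\bd$. The space
of real homogeneous polynomials of degree $n$ in $d$ variables is denoted by
$H_n^d$.

\begin{theorem}\label{main}
For each $f\in C(\bd)$ there are $h_n\in H^d_n+H^d_{n-1}$, $n\ge1$, with
$\|f-h_n\|\to0$. If $f$ is even (odd), one can take $h_n\in H_n^d$ for even (odd)
$n$.
\end{theorem}

No smoothness is assumed, so this contains both the $C^{1+\eps}$ theorem and the
planar theorem of \cite{BK}. In that paper the planar theorem is derived from the
following result on weighted polynomials. Here we obtain it as a consequence.

\begin{theorem}\label{weighted}
Suppose that $1/W(t)$ and $|t|/W(-1/t)$ are positive convex functions on $\R$,
the second being extended continuously to $t=0$. If $g\in C(\R)$ has a common
finite limit at $\pm\infty$, then there are polynomials $p_n$ of degree at most
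$n$, $n=0,2,4,\dots$, such that $W^np_n\to g$ uniformly on $\R$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

The theorem is invariant under invertible linear maps. By John's theorem
\cite{J}, some linear image of $K$ lies between the balls of radii $1$ and
$\sqrt d$ centered at $0$. Thus we may assume that
\begin{equation}\label{john}
1\le |x|\le\sqrt d,\qquad x\in\bd .
\end{equation}
(This normalization serves only to make the constants independent of $K$.) Put
\[
D:=4d+2,\qquad \rho(x,y):=\min\{|x-y|,\,|x+y|\},
\]
and let $\omega(f,\delta)$ be the supremum of $|f(x)-f(y)|$ over $x,y\in\bd$ with
$|x-y|\le\delta$. The main lemma deals with even functions and with degrees
divisible by $D$.

\begin{lemma}\label{mainlemma}
For $0<\eps<1$ there are $R$ and $m_0$, depending only on $d$ and $\eps$, with
the following property. If $m\ge m_0$ and $f\in C(\bd)$ is even, then some
$h\in H^d_{Dm}$ satisfies
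\[
\|f-h\|\le \omega(f,R/m)+5\eps\|f\| .
\]
\end{lemma}

Three auxiliary lemmas are needed. The first is a partition of unity at scale
$1/m$, whose members are polynomials divided by $|x|^{2m}$.

\begin{lemma}\label{unity}
For $\eps>0$ there is $R=R(d,\eps)$ such that for every $m\ge1$ one can find
finitely many points $y_i\in\bd$ and functions $\varphi_i\ge0$ on
$\R^d\setminus\{0\}$ with $|x|^{2m}\varphi_i(x)\in H^d_{2m}$ and
\begin{equation}\label{pu}
\sum_i\varphi_i(x)=1,\qquad
\sum_{i:\ \rho(x,y_i)>R/m}\varphi_i(x)\le\eps,\qquad x\in\bd .
\end{equation}
\end{lemma}

The second supplies supporting polynomials that will cancel these denominators.
It is the only place where supporting hyperplanes are used.

\begin{lemma}\label{peak}
There is $L=L(d)$ such that for every $z\in\bd$ some $G_z\in H^d_D$ is divisible
by $|x|^2$ and satisfies
\[
0\le G_z(x)\le1,\qquad G_z(x)\ge1-L|x-z|,\qquad x\in\bd .
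\]
\end{lemma}

The third concerns the cube and does not involve $K$.

\begin{lemma}\label{cube}
For $r\ge1$, $\eps>0$ and all $m\ge m_0(r,\eps)$ there is $Q\in H^r_m$ with
\[
\Big|Q(t)-\max_j t_j^m\Big|\le\eps\max_j t_j^m,\qquad t\in[0,\infty)^r .
\]
\end{lemma}

We prove Lemmas \ref{unity}--\ref{cube} in turn, combine them to get
Lemma~\ref{mainlemma}, and then deduce the theorem.

\begin{proof}[\bf Proof of Lemma \ref{unity}]
Let $q:=\lceil m/d\rceil$. The formula
\[
J(\cos t):=\gamma\Big(\frac{\sin qt}{\sin t}\Big)^{2d}
\]
defines an even nonnegative polynomial $J$ of degree $2d(q-1)\le2m$. By rotation
invariance we can choose $\gamma>0$ so that $J(u\cdot w)\,dw$ is a probability
measure on $S^{d-1}$ for every $u\in S^{d-1}$. Under this measure, the angle
$t\in[0,\pi/2]$ between the lines $\R u$ and $\R w$ has density proportional to
$(\sin qt)^{2d}(\sin t)^{-d-2}$. Since $2s/\pi\le\sin s\le s$ on $[0,\pi/2]$, the
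integral of this function over $t\le1/q$ is at least
$C_1q^{d+1}\ge C_1(m/d)^{d+1}$, while its integral over $t>A/m$ is at most
$C_2(m/A)^{d+1}$. Here $C_1,C_2>0$ depend only on $d$. Hence we can fix
$A=A(d,\eps)$ so that the set $\{w:t>A/m\}$ has probability at most $\eps$.

Split $S^{d-1}$ into finitely many nonempty Borel sets $E_i$ of diameter at most
$1/m$, and put
\[
\varphi_i(x):=\int_{E_i}J\Big(\frac{x\cdot w}{|x|}\Big)\,dw .
\]
These functions are nonnegative and have sum $1$. As $J$ is even and of degree at
most $2m$, we have $|x|^{2m}\varphi_i(x)\in H^d_{2m}$.

Let $|\cdot|_K$ be the norm with unit ball $K$. By \eqref{john} it is
$1$-Lipschitz and at least $d^{-1/2}$ on $S^{d-1}$. So the odd map
$\psi(w):=w/|w|_K$ from $S^{d-1}$ onto $\bd$ is $2d$-Lipschitz. Choose
$y_i\in\psi(E_i)$ and set $R:=2d(A+1)$. Let $x=\psi(u)$. If $E_i$ contains a
point $w$ with $t\le A/m$, then $\rho(x,y_i)\le R/m$. Thus every $E_i$ that
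occurs in the second sum in \eqref{pu} lies in $\{w:t>A/m\}$, and this sum is at
most $\eps$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{peak}]
Since $K$ is convex and symmetric, there is $w\in\R^d$ with $w\cdot z=1$ and
$|w\cdot x|\le1$ on $K$. By \eqref{john}, $|w|\le1$. With $k:=2d$, define
\[
a:=(w\cdot x)^2,\qquad b:=\frac{|x|^2}{|z|^2},\qquad
c:=\frac{(k+1)a-b}{k},\qquad G_z(x):=b\,c^k .
\]
Then $G_z$ is nonnegative, homogeneous of degree $2k+2=D$ and divisible by
$|x|^2$, and $G_z(z)=1$. Let $x\in\bd$, so that $0\le a\le1$ and $0<b\le d$. If
$c\ge0$, the inequality of arithmetic and geometric means gives
\[
bc^k\le\Big(\frac{b+kc}{k+1}\Big)^{k+1}=a^{k+1}\le1 .
\]
If $c<0$, then $|c|\le b/k\le1/2$, and so $bc^k\le d\,4^{-d}<1$. Finally, the
coefficients of $G_z$ are bounded in terms of $d$ alone. Hence $G_z$ is
$L(d)$-Lipschitz on $K$, which gives the lower bound.
\end{proof}

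\begin{proof}[\bf Proof of Lemma \ref{cube}]
Let $\Sigma:=\{v\in[0,1]^r:\max_jv_j=1\}$. We first show that the functions
\[
v^\theta:=v_1^{\theta_1}\cdots v_r^{\theta_r},\qquad
\theta_j\ge0,\quad \theta_1+\dots+\theta_r=1\qquad(0^0:=1),
\]
span a dense subspace of $C(\Sigma)$. If not, they are all annihilated by a
finite signed measure $\nu\ne0$ on $\Sigma$. Partition $\Sigma$ into the sets
\[
\Sigma_I:=\{v\in\Sigma:\ v_j>0\iff j\in I\},\qquad
\emptyset\ne I\subset\{1,\dots,r\},
\]
and take a maximal $I$ for which $\nu|_{\Sigma_I}\ne0$, say $I=\{1,\dots,p\}$.
If $\theta_j>0$ exactly for $j\in I$, then $v^\theta$ vanishes on $\Sigma_{I'}$
unless $I'\supset I$. So by maximality
\begin{equation}\label{ann}
\int_{\Sigma_I}v^\theta\,d\nu=0
\end{equation}
for all such $\theta$. For $p=1$ this is a contradiction, because $\Sigma_I$ is a
single point, at which $v^\theta=1$.

For $p\ge2$, the coordinates $s_j:=\log(v_j/v_p)$, $j<p$, map $\Sigma_I$
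homeomorphically onto $\R^{p-1}$. They carry $v_p\,d\nu$ to a measure $\mu\ne0$,
and $v^\theta=v_p\exp(\sum_{j<p}\theta_js_j)$. Therefore the Laplace transform
$F(\zeta):=\int e^{\zeta\cdot s}\,d\mu(s)$ converges absolutely, and is
holomorphic, on the tube $U+i\R^{p-1}$ over the open simplex
\[
U:=\{\xi\in\R^{p-1}:\ \xi_j>0,\ \xi_1+\dots+\xi_{p-1}<1\}.
\]
By \eqref{ann}, $F$ vanishes on $U$, and hence on the whole tube. Thus for
$\xi\in U$ the finite measure $e^{\xi\cdot s}d\mu(s)$ has zero Fourier transform,
so $\mu=0$. This contradiction proves the density.

Now take a finite sum with $|1-\sum_\theta c_\theta v^\theta|\le\eps/2$ on
$\Sigma$. For each $\theta$ in this sum, round the coordinates of $m\theta$ up or
down to obtain a vector $\alpha(\theta)$ of nonnegative integers with sum $m$.
Zero coordinates remain zero, so $v^{\alpha(\theta)/m}\to v^\theta$ uniformly on
$\Sigma$ as $m\to\infty$. Consequently, for all large $m$,
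\[
\Big|1-\sum_\theta c_\theta v^{\alpha(\theta)/m}\Big|\le\eps,\qquad v\in\Sigma .
\]
Put $Q(t):=\sum_\theta c_\theta t^{\alpha(\theta)}\in H^r_m$. The substitution
$v_j=t_j^m$ gives the required inequality for $t\in\Sigma$, and homogeneity
extends it to $[0,\infty)^r$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{mainlemma}]
Take $R$ from Lemma~\ref{unity} and $L$ from Lemma~\ref{peak}. Choose $r$ so that
a cube of edge $2R$ in $\R^d$ can be cut into $r$ cubes of diameter at most
$\eps/L$. Note that $r$ depends only on $d$ and $\eps$. For $m\ge m_0(r,\eps)$,
let $Q$ be given by Lemma~\ref{cube}, and let $y_i,\varphi_i$ be given by
Lemma~\ref{unity}.

Fix $i$, and cut the cube of edge $2R/m$ centered at $y_i$ into $r$ cubes of
diameter at most $\eps/(Lm)$. Choose a point $z_j\in\bd$ in the $j$th of them, or
put $z_j:=y_i$ if that cube misses $\bd$. Define
\[
P_i:=Q(G_{z_1},\dots,G_{z_r})\in H^d_{Dm},\qquad M_i:=\max_jG_{z_j}.
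\]
On $\bd$ we have $0\le M_i\le1$, so Lemma~\ref{cube} gives $|P_i-M_i^m|\le\eps$
there. If $x\in\bd$ and $|x-y_i|\le R/m$, then $x$ is within $\eps/(Lm)$ of some
$z_j$, whence $M_i(x)^m\ge(1-\eps/m)^m\ge1-\eps$. As $P_i$ is even, we obtain for
$x\in\bd$
\begin{equation}\label{local}
|P_i(x)|\le2,\qquad\text{and}\qquad
|1-P_i(x)|\le2\eps\ \text{ if }\ \rho(x,y_i)\le R/m .
\end{equation}

Each term of $Q(G_{z_1},\dots,G_{z_r})$ is a multiple of a product of $m$
polynomials divisible by $|x|^2$. Hence $P_i$ is divisible by $|x|^{2m}$, and
\[
h:=\sum_if(y_i)\,\varphi_iP_i
\]
is a polynomial in $H^d_{Dm}$. By \eqref{pu}, for $x\in\bd$,
\[
|f(x)-h(x)|\le\sum_i\varphi_i(x)\,\big|f(x)-f(y_i)P_i(x)\big| .
\]
Since $f$ is even, \eqref{local} shows that the terms with $\rho(x,y_i)\le R/m$
contribute at most $\omega(f,R/m)+2\eps\|f\|$. By \eqref{pu} and \eqref{local},
the remaining terms contribute at most $3\eps\|f\|$.
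\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma~\ref{mainlemma}, the distance in $C(\bd)$ from any even function to
$H^d_{Dm}$ tends to $0$ as $m\to\infty$. Let $0\le j<D$, and suppose that
$f(-x)=(-1)^jf(x)$. Then
\begin{equation}\label{split}
f(x)=\sum_{i=1}^dx_i^j\,g_i(x),\qquad
g_i(x):=\frac{x_i^j\,f(x)}{x_1^{2j}+\dots+x_d^{2j}},
\end{equation}
and the $g_i$ are even and continuous on $\bd$. Approximating each $g_i$ from
$H^d_{Dm}$, we see that the distance from $f$ to $H^d_{Dm+j}$ tends to $0$. Since
$D$ is even, this proves the assertion for even and for odd $f$. A general $f$ is
the sum of an even and an odd function, and one of $n$, $n-1$ is even while the
other is odd.
\end{proof}

\begin{remark}
For $f=1$ and even $j$, the functions $g_i$ in \eqref{split} are bounded and
Lipschitz on the shell \eqref{john}, with constants depending only on $d$. Hence
the distance from $1$ to $H^d_{2n}$ in $C(\bd)$ tends to $0$ uniformly over all
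$K$ of a given dimension, which recovers \cite[Corollary 1.2]{C}. The argument
gives no explicit rate of convergence, because the proof of Lemma~\ref{cube} is
not quantitative.
\end{remark}

\section{Proof of Theorem \ref{weighted}}

Let $V(t)$ be the continuous extension of $|t|/W(-1/t)$. Put $N(0,0):=0$ and
\[
N(x_1,x_2):=\frac{|x_1|}{W(x_2/x_1)}\quad(x_1\ne0),\qquad
N(x_1,x_2):=|x_2|\,V(-x_1/x_2)\quad(x_2\ne0).
\]
The two formulas agree where both apply. The function $N$ is continuous, even,
positively homogeneous, and positive away from the origin. If $\phi$ is convex on
$\R$, then $s\,\phi(t/s)$ is convex on the half-plane $s>0$. So $N$ is convex on
each of the four half-planes $\pm x_i>0$. It is therefore convex on every line
that misses the origin, and by continuity on every line. Thus $N$ is a norm. Let
$K$ be its unit ball.

The function $f(x):=g(x_2/x_1)$, taken to be $g(\pm\infty)$ when $x_1=0$, is even
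and continuous on $\bd$. Theorem~\ref{main} gives $h_n\in H^2_n$, $n$ even, with
$\|f-h_n\|\to0$. For each $t\in\R$ the point $(W(t),tW(t))$ lies on $\bd$, and at
this point $f-h_n$ equals $g(t)-W(t)^nh_n(1,t)$. So the polynomials
$p_n(t):=h_n(1,t)$ have the required property. \qed

\end{document}
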